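\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\renewcommand{\qed}{\hfill$\square$\medskip}
\def\problem#1{\textsc{#1}}
\def\sgn{\operatorname{sgn}}

\begin{document}

\title{Width thresholds for recoloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Wrochna showed that reconfiguring colorings, independent sets and shortest paths is PSPACE-complete on graphs whose bandwidth is bounded by some unspecified constant. We show that reconfiguring $k$-colorings in graphs of pathwidth or treewidth at most $w$ is PSPACE-complete when $4\le k\le w+1$. In all other cases the problem is known to be polynomial. We prove the same classification for bandwidth, except for three pairs $(k,w)$ that remain open. The construction also gives hardness for maximum independent sets in bandwidth 13 and for shortest paths in bandwidth 51.
\end{abstract}

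\section{Introduction}
A reconfiguration problem asks whether two solutions of a combinatorial problem are linked by a sequence of solutions, each differing slightly from the previous one. In \problem{$k$-Coloring Reachability} the solutions are the proper $k$-colorings of a graph, and a step recolors one vertex. The problem is in P for $k\le3$~\cite{chj} and PSPACE-complete for every $k\ge4$~\cite{bc}. It is trivial when colors are plentiful: if the graph has treewidth at most $w$ and $k\ge w+2$, then any two $k$-colorings are linked~\cite{dyer} (see also~\cite{bb}).

Wrochna~\cite{wrochna} proved that bounded width alone does not help. For some integers $k$ and $b$, the problem is PSPACE-complete on graphs of bandwidth $b$, and so are the reachability problems for maximum independent sets and shortest paths. His constants depend on a Turing machine for a PSPACE-complete language and are not computed. Van der Zanden~\cite{zanden} extended hardness in bounded bandwidth to planar constraint logic. Hatanaka et~al.~\cite{hiz} showed that the list version of recoloring is polynomial for pathwidth one and PSPACE-complete for pathwidth two.

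The search for explicit constants is more recent. Bousquet et~al.~\cite{tape} obtained some for dominating sets and highlighted the question for other problems. For independent sets, Abbas et~al.~\cite{abbas} proved NP-hardness in treewidth four. Token sliding is now known to be PSPACE-complete in treewidth two~\cite{ms,small}, even on outerplanar graphs of pathwidth five~\cite{ms}, and token jumping in treewidth three~\cite{small}. We know of no such threshold for $k$-colorings, and of no explicit bandwidth bound for any of Wrochna's three problems.

\subsubsection*{Results}
We show that recoloring is hard as soon as the two positive results above stop applying.

\begin{theorem}\label{thm:main}
Fix positive integers $k$ and $w$.
\begin{enumerate}
\item[(a)] On graphs of pathwidth at most $w$, and on graphs of treewidth at most $w$, \problem{$k$-Coloring Reachability} is PSPACE-complete if $4\le k\le w+1$ and is in P otherwise.
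\item[(b)] The same holds on graphs of bandwidth at most $w$, except possibly when $(k,w)$ is $(4,3)$, $(5,4)$ or $(6,5)$.
\end{enumerate}
\end{theorem}

In particular, four colors give a PSPACE-complete problem in pathwidth three and in bandwidth four. We do not settle the three exceptional pairs. We also obtain PSPACE-completeness for maximum independent sets in bandwidth 13, under both sliding and jumping, and for shortest paths in bandwidth 51.

The reduction writes a word as a sparse set of marks on a long tape, which is held in the colors of a ring of diamonds. The ring has just enough freedom to shift the tape. When the ring is laid flat, its two halves carry the tape in opposite directions, so one edge between them tests every pair of positions at a given distance. The size of the alphabet then affects only the length of the graph.

Several ingredients are borrowed. The starting problem and the translations to independent sets and shortest paths come from~\cite{wrochna}. Lists are enforced by frozen vertices as in~\cite{bc,wrochna}. The winding of a 3-colored path goes back to~\cite{chj} and serves as a counter in~\cite{abbas}. Rewriting two rows at opposite ends of a walk, and checking them on the way across, is also the plan of Mouawad and Siebertz~\cite{ms}, who realize it by a different mechanism. Sets of integers with distinct triple sums are classical.
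\medskip

All problems considered are in PSPACE by Savitch's theorem, so we only prove hardness, under polynomial-time many-one reductions. Congruences are modulo 3. Our four basic colors are the residues $-1,0,1$, called \emph{plain}, and a color $\star$.

\section{Marked tapes}\label{sec:tapes}
For a digraph $H=(\Sigma,E)$, an \emph{$H$-word} is a word over $\Sigma$ that forms a walk in $H$. \problem{$H$-Word Reachability} asks whether two $H$-words of the same length are linked by changes of single symbols that pass only through $H$-words.

\begin{theorem}[\cite{wrochna}]\label{thm:word}
For some fixed digraph $H$, \problem{$H$-Word Reachability} is PSPACE-complete.
\end{theorem}

Fix this $H$ and an instance $\sigma,\tau\in\Sigma^\nu$. We will encode words by sets of integers, in such a way that validity is expressed by forbidden distances and a bound on gaps.

We create \emph{candidates}, divided into \emph{blocks} numbered from $-(3\nu+4)$ to $3\nu+4$. Block $0$ has six candidates, called \emph{anchors}. For $q=1,\dots,\nu$, block $(-1)^q q$ has a candidate $c_{q,a}$ for each $a\in\Sigma$. Every other block has one candidate, called a \emph{filler}. Number all candidates from $1$ to $K$, and put
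\begin{gather*}
C=4K^2,\qquad Q=4(K+CK^2+C^2K^3)+1,\\
\ell=18Q,\qquad R=12(\nu+1)Q,\qquad n=3R.
\end{gather*}
These numbers are polynomial in $\nu$. If $c$ is the $i$-th candidate and belongs to block $r$, let
\[
\hat c=4rQ+4(i+Ci^2+C^2i^3)+\varepsilon,
\]
where $\varepsilon=1$ for three of the anchors and $\varepsilon=0$ for all other candidates. We identify $c$ with the integer $3\hat c+\sgn r$. Thus block $r$ lies strictly between $12rQ$ and $(12r+4)Q$. For any integer $x$, we write $\hat x$ for the integer nearest to $x/3$, which agrees with the notation for candidates.

\begin{lemma}\label{lem:sidon}
For candidates $c_1,c_2,c_3$, the sum $\hat c_1+\hat c_2+\hat c_3$ determines the multiset $\{c_1,c_2,c_3\}$.
\end{lemma}
\begin{proof}
Take the remainder of the sum modulo $4Q$, divide by $4$ and round down. The result is $\sum i+C\sum i^2+C^2\sum i^3$, where $i$ runs over the numbers of the three candidates. Since $3K^2<C$, this gives the three power sums, and they determine the multiset.
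\qed\end{proof}

Let $A^-$ and $A^+$ be the smallest and largest anchors. A \emph{tape} is a set $M\subseteq\mathbb Z$ of \emph{marks} that contains all anchors, and in which every other mark $x$ is of one of two kinds:
\begin{itemize}
\item a \emph{left} mark, with $x\equiv-1$ and $x\le A^--4$;
\item a \emph{right} mark, with $x\equiv1$ and $x\ge A^++4$.
\end{itemize}
Any two marks are at least $3$ apart. If $x<y$ are marks with $x\not\equiv y$, then $y-x$ is $3d+1$ or $3d+2$, where $d=\hat y-\hat x$.

Two candidates with different residues are \emph{compatible} unless they are $c_{q,a}$ and $c_{q+1,a'}$ with $(a,a')\notin E$. Let $D$ be the set of positive even integers $d\le R$ that are not of the form $\hat y-\hat z$ for compatible candidates $z<y$. A \emph{clash} is a pair of marks at distance $3d+1$ or $3d+2$ for some $d\in D$. A tape is \emph{good} if, within $[-R,R]$, it has no clash and no $\ell+2$ consecutive unmarked positions. It \emph{represents} a word $\rho\in\Sigma^\nu$ if it contains $c_{q,\rho_q}$ for every $q$.

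For an $H$-word $\rho$, let $M_\rho$ consist of the anchors, the fillers and the candidates $c_{q,\rho_q}$. This tape has no clash anywhere. Its consecutive marks are less than $16Q$ apart, and its outermost marks lie outside $[-n-1,n+1]$. In particular it is good.

\begin{lemma}\label{lem:good}
A good tape represents at least one word, and it represents only $H$-words. If two good tapes agree on $[-R,A^-]$ or on $[A^+,R]$, then every word represented by one is reachable from every word represented by the other.
\end{lemma}
\begin{proof}
We first show that every mark $x\in[-R,R]$ of a good tape is a candidate. Suppose $x$ is a left mark; right marks are symmetric. There are three anchors $c_1,c_2,c_3$ for which $\hat c_g-\hat x$ is even. None clashes with $x$, so there are compatible candidates $z_g<y_g$ with $\hat c_g-\hat x=\hat y_g-\hat z_g$. For $g=2,3$ this gives
\[
\hat c_1+\hat y_g+\hat z_1=\hat c_g+\hat y_1+\hat z_g,
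\]
so $c_g\in\{y_g,z_1\}$ by Lemma~\ref{lem:sidon}. At most one of $c_2,c_3$ equals $z_1$. Hence $c_g=y_g$ for some $g$, and then $\hat x=\hat z_g$. The candidate $z_g$ is smaller than an anchor and has a different residue, so $z_g\equiv-1$. Thus $x=z_g$.

For $1\le|r|\le\nu$, the interval $[(12r-8)Q,(12r+12)Q]$ lies in $[-R,R]$, has more than $\ell+2$ positions, and contains no candidate outside block $r$. So block $r$ contains a mark, and some word is represented. If $(a,a')\notin E$, then $|\hat c_{q,a}-\hat c_{q+1,a'}|$ is even, and by Lemma~\ref{lem:sidon} no compatible pair has this difference. These two candidates would clash, so every represented word is an $H$-word.

Finally, let good tapes $M,M'$ agree on $[-R,A^-]$ and represent $\rho,\rho'$, respectively. They mark the same candidates $c_{q,a}$ with $q$ odd. We can therefore change the odd positions of $\rho$ to those of $\rho'$ one at a time, through words represented by $M$. Then we change the even positions one at a time. This is valid because no two of them are adjacent, and both the old and the new symbol fit their neighbors. The other case is symmetric.
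\qed\end{proof}

\section{An intermediary list coloring problem}\label{sec:ring}
In a \emph{list coloring}, each vertex must use a color from its own list. A \emph{diamond} consists of two adjacent \emph{middles} and two \emph{tips}, each tip being joined to both middles. We build a graph $G$ from four parts.
\begin{itemize}
\item The \emph{chain} has vertices $p_{-n},\dots,p_n$. For $1\le|i|\le n$, a diamond $B_i$ has tips $p_i$ and $p_{i-\sgn i}$ and new middles $u_i,v_i$.
\item The \emph{clasp} has vertices $e_-,e_+,m$ and the two triangles $p_{-n}e_-m$ and $p_ne_+m$. The list of $e_\pm$ is $\{\pm1,\star\}$.
\item The \emph{rungs} are the edges $p_{-i}p_i$ with $i=3d/2+1$ and $d\in D$.
\item The \emph{tail} is a path $s_0s_1\dots s_\ell$ with $s_0=p_0$. The list of $s_\ell$ is $\{0\}$, and the list of $s_i$ for $0<i<\ell$ is $\{-1,0,1\}$.
\end{itemize}
All other lists contain the four colors. The \emph{ring} is the cyclic sequence $p_{-n},\dots,p_n,m$.

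Given a tape $M$, the \emph{color of position} $x$ is $\star$ if $x\in M$, and $x\bmod3$ otherwise. Any three consecutive positions have distinct colors. For integers $t$ and $j$ with $-n\le j\le n+1$, we say that
\[
p_i\text{ \emph{reads} position }
\begin{cases}t+i+1&\text{if }i<j,\\ t+i&\text{if }i\ge j.\end{cases}
\]
The triple $(M,t,j)$ is a \emph{state} if $p_{-n}$ reads a position below $A^-$ and $p_n$ reads one above $A^+$. A list coloring is \emph{in} this state if every $p_i$ has the color of the position it reads and $m$ has color $t-1$.

We order the pairs $(t,j)$ lexicographically. Passing to the next pair advances a single vertex of the ring, namely $p_j$, or $m$ when $j=n+1$. In any state, at most one diamond has tips that read the same position. The other diamonds are called \emph{taut}.

The \emph{phase} of $p_{\pm n}$ is its color, with $\star$ counted as $\pm1$. In a state, the phase is the residue of the position read. As $3$ divides $n$, the phases of $(p_{-n},p_n)$ are
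\begin{equation}\label{eq:phases}
(t,t)\text{ if }j=-n,\qquad (t+1,t+1)\text{ if }j=n+1,\qquad (t+1,t)\text{ otherwise.}
\end{equation}
We use two observations.
\begin{enumerate}
\item[(i)] If a tip is recolored from $c$ to $c'$, the middles must hold the other two colors. So the opposite tip has color $c$ or $c'$.
\item[(ii)] Since $e_\pm$ always holds $\pm1$ or $\star$, every recoloring of $p_{\pm n}$ changes its phase. For the same reason, a plain color of $m$ differs from both phases.
\end{enumerate}

\begin{lemma}\label{lem:rigid}
Suppose that a vertex of the ring is recolored, starting from a list coloring in state $(M,t,j)$. The result is in a state $(M',t',j')$, where $(t',j')$ is the predecessor or successor of $(t,j)$. We can take $M'=M$, with two exceptions:
\begin{itemize}
\item the step from $(t,1-n)$ to $(t,-n)$ may change whether $t-n$ is marked;
\item the step from $(t,n)$ to $(t,n+1)$ may change whether $t+n+1$ is marked.
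\end{itemize}
All of this remains true if the rungs are deleted.
\end{lemma}
\begin{proof}
Suppose $p_i$ is recolored, with $|i|<n$. By~(i), the vertices $p_{i-1},p_i,p_{i+1}$ show at most two colors, so they do not read three different positions. Hence $i\in\{j-1,j\}$, and $p_i$ takes the color of the neighboring tip that differs from it. This is the step to $j-1$ or $j+1$, respectively.

Suppose $p_{-n}$ is recolored, and put $x=t-n$. By~(ii), its phase switches between $t$ and $t+1$. It cannot move from the color of position $A^--1$ to that of $A^-$, because these colors are $-1$ and $\star$. There are three cases.
\begin{itemize}
\item If $j=-n$, then by~(i) it takes the color of position $x+1$. So $x+1<A^-$, and we reach the state $(M,t,1-n)$.
\item If $j=1-n$, then it was reading $x+1<A^-$, and its new phase is $x\bmod 3$. The new color is $\star$ only if $x\equiv-1$, in which case $x\le A^--4$. Mark or unmark $x$ accordingly. This gives a tape $M'$, and we reach $(M',t,-n)$.
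\item If $j>1-n$, then by~(i) it takes the color of position $x+2$. So $x+2<A^-$ and the new phase is $t+2$. This is the color of $m$, contradicting~(ii).
\end{itemize}
The case of $p_n$ is the mirror image.

Finally, suppose $m$ is recolored. If the new color is plain, then the two phases are equal by~(ii). By~\eqref{eq:phases}, the step is from $(t,-n)$ to $(t-1,n+1)$ or from $(t,n+1)$ to $(t+1,-n)$. If the new color is $\star$, then $e_-$ has color $-1$ and $e_+$ has color $1$. So $m$ had color $0$, and $t\equiv1$. This leaves only color $1$ for $p_{-n}$ and color $-1$ for $p_n$. The phases are then $(t,t+1)$, which~\eqref{eq:phases} excludes.
\qed\end{proof}

We turn to the tail. When $s_0$ is plain, give each edge $s_is_{i+1}$ the sign $\pm1$ that is congruent to the color of $s_i$ minus the color of $s_{i+1}$. The \emph{winding} $\omega$ is the sum of the signs, so $|\omega|\le\ell$. Recoloring an inner vertex of the tail amounts to swapping two consecutive opposite signs. The tail allows $s_0$ to move from $c$ to $c\pm1$ exactly when the first sign is $\pm1$, and this move changes $\omega$ by $\mp2$. When $s_0$ has color $\star$, the sign of $s_1s_2$ can be flipped freely, so all list colorings of $s_1,\dots,s_\ell$ are linked.

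For an $H$-word $\rho$, fix a list coloring $\gamma_\rho$ in state $(M_\rho,A^-,-n)$. One is easily computed. The ends of a rung read positions at distance $3d+1$ or $3d+2$ with $d\in D$, so they could share a color only through a clash. The middles and $e_\pm$ each have an available color. The vertex $p_0$ has color $\star$, so it does not restrict the tail.

\begin{lemma}\label{lem:sound}
If $\gamma_\sigma$ can be reconfigured into a list coloring that agrees with $\gamma_\tau$ on all $p_i$, then $\tau$ is reachable from $\sigma$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rigid}, we can follow a state $(M,t,j)$ along the sequence, starting from $(M_\sigma,A^-,-n)$. Since $n=3R$, the marks in $[-R,A^-]$ change only while $t\ge2R$, and those in $[A^+,R]$ only while $t\le-2R$.

Call a maximal part of the sequence with $|t|<2R$ a \emph{crossing} if the values of $t$ just before and just after it have opposite signs. During a crossing the set $M\cap[-R,R]$ is constant, and every pair $(t,j)$ with $|t|<2R$ occurs. We claim that $M$ is then good.

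Suppose marks $x<y$ in $[-R,R]$ clash. Then $y-x$ is $2i$ or $2i-1$ for some rung $p_{-i}p_i$. The ends of this rung read $x$ and $y$ at the pair $(y-i,-n)$ in the first case, and at $(y-i,0)$ in the second. Both ends would have color $\star$, which is impossible. Suppose instead that $\ell+2$ consecutive positions in $[-R,R]$ are unmarked. At some point $p_0$ passes from one end of this interval to the other without leaving it. The winding then changes by $2(\ell+1)$, which is also impossible. This proves the claim.

Next consider the final state. Consecutive $p_i$ have different colors in $\gamma_\tau$, so there is a $t'$ such that each $p_i$ reads $t'+i$. The plain colors give $t'\equiv0$. Hence the vertices $p_i$ with color $\star$ and $i\equiv0$ are exactly those that read anchors. In $\gamma_\tau$ the first of them is $p_0$, so $t'=A^-$. The final tape therefore agrees with $M_\tau$ on $[-R,R]$.

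List the initial tape, one tape from each crossing, and the final tape. All of them are good. Between two consecutive entries, $t$ does not reach both $2R$ and $-2R$, since that would give another crossing. So consecutive entries agree on $[-R,A^-]$ or on $[A^+,R]$, and Lemma~\ref{lem:good} applies.
\qed\end{proof}

\begin{lemma}\label{lem:complete}
If two $H$-words $\rho,\rho'$ differ in at most one symbol, then $\gamma_\rho$ can be reconfigured into $\gamma_{\rho'}$.
\end{lemma}
\begin{proof}
We first show that, with the tape $M_\rho$, we can step between any two consecutive states with $|t|\le n$. Such a step recolors one vertex of the ring from $c$ to $c'$, and we must prepare its neighbors.

The rungs are never violated, because $M_\rho$ has no clash. A diamond containing the moving vertex either has tips colored $c,c'$, and needs no preparation, or has both tips colored $c$. In the latter case the six colorings of its middles are linked, so the middles can take the two colors other than $c,c'$, in either order.

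If the moving vertex lies in a triangle with $e_\pm$, consider $c$, $c'$ and the color of the third vertex of the triangle. With $\star$ counted as $\pm1$, these are three different residues. So exactly one of them is in the list of $e_\pm$, and we first give $e_\pm$ the other color of its list.

For the tail we maintain an invariant. Suppose $p_0$ reads an unmarked position $x$ between consecutive marks $x'<x''$. Let $x^*$ be a multiple of $3$ nearest to $(x'+x'')/2$, chosen once for this gap. We require $\omega=2(x^*-x)$. This number is even, is congruent to $x$, and has absolute value less than $16Q+3<\ell$. So some coloring of the tail has this winding, and any such coloring contains both signs. To move between two unmarked positions, we swap the required sign to the front; the move preserves the invariant. Moving onto a mark needs no preparation. Before leaving a mark, we recolor the tail to obtain the required winding. This completes the description of a step.

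If $\rho$ and $\rho'$ differ at an odd position, or not at all, move from $(A^-,-n)$ to the pair $(n,-n)$. Otherwise move to $(4Q-n,-n)$. In either case, $M_\rho$ and $M_{\rho'}$ agree on all positions now being read, and $p_0$ reads a position between two consecutive fillers. So the current coloring is also in the corresponding state for $M_{\rho'}$ and satisfies its invariant. Return to $(A^-,-n)$ using $M_{\rho'}$.

In the last round of the ring, every diamond has equal tips once. When that happens, we order its middles as in $\gamma_{\rho'}$. At the end, $p_0$ has color $\star$, and we recolor the tail and $e_\pm$ to agree with $\gamma_{\rho'}$.
\qed\end{proof}

The two lemmas show that $\tau$ is reachable from $\sigma$ if and only if $\gamma_\tau$ is reachable from $\gamma_\sigma$ through list colorings of $G$.

\section{Hardness in small pathwidth and bandwidth}\label{sec:width}
A \emph{path decomposition} is a sequence of vertex sets, called bags, such that every edge lies in a bag and the bags containing any vertex are consecutive. Its width is the largest size of a bag minus one, and \emph{pathwidth} is the least possible width. A graph has \emph{bandwidth} at most $b$ if its vertices can be laid out in a sequence so that every edge has length at most $b$. Treewidth is at most pathwidth, which is at most bandwidth.

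We remove the lists with vertices that are \emph{frozen}, meaning that they can never be recolored. Their colors are the same in the initial and target colorings. The $k-4$ colors other than the four basic ones are called \emph{extra}.

\begin{proposition}\label{prop:pathwidth}
For every $k\ge4$, \problem{$k$-Coloring Reachability} is PSPACE-complete on graphs of pathwidth at most $k-1$.
\end{proposition}
\begin{proof}
First let $k=4$. Add a clique $Z=\{z_{-1},z_0,z_1,z_\star\}$ in which $z_c$ has color $c$. Join $e_-$ to $z_0,z_1$, and join $e_+$ to $z_0,z_{-1}$. Add a second such clique $Z'$, identify $z'_0$ with $s_\ell$, and join $z'_\star$ to $s_1,\dots,s_{\ell-1}$. Both cliques are frozen, and they enforce exactly the lists of $G$.

A path decomposition of width three starts with
\begin{gather*}
Z,\quad \{z_{-1},z_0,z_1,e_-\},\quad \{z_{-1},z_0,e_-,e_+\},\\
\{e_-,e_+,m,p_{-n}\},\quad \{e_+,m,p_{-n},p_n\}.
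\end{gather*}
For $i=n,\dots,1$ it continues with
\begin{gather*}
\{p_{-i},p_i,u_{-i},v_{-i}\},\quad \{p_{1-i},p_i,u_{-i},v_{-i}\},\\
\{p_{1-i},p_i,u_i,v_i\},\quad \{p_{1-i},p_{i-1},u_i,v_i\}.
\end{gather*}
It ends with the bags $\{s_{i-1},s_i,z'_\star\}$ for $i=1,\dots,\ell$, followed by $Z'$.

For larger $k$, add $k-4$ universal vertices and give them the extra colors. Together with $Z$ they form a $k$-clique, so they are frozen and no other vertex can use their colors. The width increases by $k-4$.
\qed\end{proof}

Universal vertices are not available in bounded bandwidth. We replace them by many local copies, which are kept frozen mostly by the chain itself.

\begin{proposition}\label{prop:bandwidth}
\problem{$k$-Coloring Reachability} is PSPACE-complete on graphs of bandwidth at most $b$, both for $b=k\ge4$ and for $b=k-1\ge6$.
\end{proposition}
\begin{proof}
Attach $Z$ to $e_\pm$ as before. For each $g=0,\dots,\ell/2-1$, add a clique on the four basic colors, and join its $\star$ vertex to $s_{2g}$ and $s_{2g+1}$, but not to $s_0$. Add one more such clique, and join its vertices of colors $-1,1,\star$ to $s_\ell$.

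We also add \emph{guards}, which hold the extra colors. The layout is the concatenation of the groups in the table below. Here $h^r$ denotes $r$ consecutive guards, and the letters $z$ denote the clique belonging to the group, with its $\star$ vertex first.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{group}&b=k&b=k-1\\\hline
\text{first}&z_\star z_1z_{-1}z_0\,h^{k-4}\,e_-e_+m&z_\star z_1z_{-1}z_0\,h^{k-4}\,e_-e_+m\\
i=n,\dots,1&p_{-i}\,p_i\,u_{-i}v_{-i}\,h^{k-4}\,u_iv_i&p_{-i}\,h\,p_i\,h\,u_{-i}v_{-i}\,u_iv_i\,h^{k-6}\\
g=0,\dots,\frac\ell2-1&s_{2g}\,zz\,s_{2g+1}\,zz\,h^{k-4}&s_{2g}\,zzzz\,h\,s_{2g+1}\,h^{k-5}\\
\text{last}&s_\ell\,zzzz\,h^{k-4}&s_\ell\,zzzz\,h^{k-4}
\end{array}
\]
Each group has $k-4$ guards, which receive the extra colors in a fixed order. Join each guard to all vertices within distance $b$ in the layout, except guards of its own color. Groups of the two middle kinds have $k+2$ vertices, and we number their positions from $0$.

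\medskip\noindent\emph{Every edge has length at most $b$.}
This holds by definition for edges at guards. Other edges with an end in the first group have length at most $\max(4,k-1)$. For $b=k$, the longest remaining edges are $p_iv_i$ and $u_{-i}p_{1-i}$, of length $k$. For $b=k-1$, all remaining edges have length at most $\max(6,k-2)$.

\medskip\noindent\emph{Every vertex is adjacent to all extra colors other than its own.}
Consecutive guards of one color are at most $k+4$ apart for $b=k$, and at most $k+6$ apart for $b=k-1$. In both cases this is at most $2b+1$. Moreover, the first and last guards of each color are within distance $k-1$ of the respective ends of the layout.

\medskip\noindent\emph{Whenever $G$ is in a state, every guard is adjacent to all four basic colors.}
A guard in the first or last group, or in a group indexed by $g$, is adjacent to a whole 4-clique. This is the clique of its own group or, for position $k+1$ with $b=k-1$, the clique of the next group.

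For the groups indexed by $i$, note that a taut diamond shows all four colors. For $|i|<n$, let $F_i$ consist of $p_i$ and the four middles adjacent to it. If both diamonds at $p_i$ are taut, then $F_i$ shows all four colors as well. Indeed, its triangle on the side of $p_{i-1}$ misses only the color of $p_{i-1}$. That color differs from those of $p_i$ and $p_{i+1}$, so it appears on a middle of the other diamond.

For $b=k$, a guard in group $i$ is adjacent to all of $B_{-i}$ and $B_i$, and at least one of them is taut. For $b=k-1$, the guards of group $i$ are adjacent to the following sets. Positions outside $0,\dots,k+1$ refer to the neighboring groups.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{position of the guard}&\text{reaches at least}&\text{adjacent to}\\\hline
1\quad(i<n)&2-k,\dots,k&F_{-i}\text{ and }F_i\\
3\quad(i<n)&4-k,\dots,k+2&B_{-i}\text{ and }F_i\\
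8,\dots,k+1\quad(i>1)&2,\dots,k+7&F_{1-i}\text{ and }B_i
\end{array}
\]
In each row, the two sets involve diamonds from different halves of the chain. So one of them involves only taut diamonds, and it shows all four colors.

Two boundary cases remain for $b=k-1$. For $i=1$, the guards at positions $8,\dots,k+1$ are adjacent to the clique of the next group. For $i=n$, the guards at positions $1$ and $3$ are adjacent to the clasp, to $p_{\pm n}$, and to the middles of $B_{\pm n}$. In any state we have $j<n$ or $j>1-n$; by symmetry assume $j<n$. The triangle $p_nu_nv_n$ then misses only the color of position $t+n-1$. If this color is plain, it is the color of $m$. If the position is a right mark, then $m$ has color $1$. If it is an anchor, then $p_n$ has color $1$. In the last two cases $e_+$ has color $\star$, as required.

\medskip
Now use induction along any recoloring sequence that starts from the extension of $\gamma_\sigma$. While $G$ is in a state and the added vertices have their original colors, no guard or clique vertex can move. No vertex of $G$ can take an extra color or leave its list. By Lemma~\ref{lem:rigid}, $G$ is again in a state after the next step. So the sequence is a sequence of list recolorings of $G$. Conversely, every such sequence extends to the new graph, and Lemmas~\ref{lem:sound} and~\ref{lem:complete} finish the proof.
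\qed\end{proof}

Propositions~\ref{prop:pathwidth} and~\ref{prop:bandwidth} give all the hard cases of Theorem~\ref{thm:main}. The polynomial cases are $k\le3$~\cite{chj} and $k\ge w+2$~\cite{dyer}.

\section{Independent sets and shortest paths}
\problem{Maximum Independent Set Reachability} asks whether two maximum independent sets are linked by steps that exchange one vertex for another. Such a step always follows an edge, so token jumping and token sliding coincide here.

\begin{proposition}
\problem{Maximum Independent Set Reachability} is PSPACE-complete on graphs of bandwidth at most $13$.
\end{proposition}
\begin{proof}
Replace each vertex $v$ of $G$ by a clique of pairs $(v,c)$, where $c$ runs over its list. For each edge $vv'$ of $G$, join $(v,c)$ to $(v',c)$ whenever both exist. The maximum independent sets are then the list colorings of $G$, and exchanges are recolorings.

Arrange the vertices of $G$ in buckets with slots $0,1,2$, where a dot denotes an empty slot. Start with $(\cdot,\cdot,e_+)$ and $(e_-,m,p_n)$. For $i=n,\dots,1$, continue with $(p_{-i},u_i,v_i)$ and $(u_{-i},v_{-i},p_{i-1})$. End with $(s_1,\cdot,\cdot),\dots,(s_\ell,\cdot,\cdot)$. Every edge of $G$ either stays in a bucket or joins a slot $a$ to a slot $a'\le a+1$ of the next bucket.

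Number the colors from $0$ to $3$. If $v$ is in slot $a$ of the $r$-th bucket, place $(v,c)$ at position $12r+3c+a$. Edges within a bucket then have length at most $9$, and the others have length $12+a'-a\le13$.
\qed\end{proof}

\problem{Shortest Path Reachability} asks whether two shortest paths with the same ends are linked by steps that replace one vertex and keep the path shortest.

\begin{proposition}
\problem{Shortest Path Reachability} is PSPACE-complete on graphs of bandwidth at most $51$.
\end{proposition}
\begin{proof}
We build a layered graph. The first layer consists of the at most $12$ list colorings of the clasp in which $m$ is plain. For each $i=n,\dots,1$ there are two further layers. One consists of the at most $16$ proper colorings of $\{p_{-i},p_i\}$. The other consists of the $36$ ways to assign an unordered pair of colors to each of $\{u_{-i},v_{-i}\}$ and $\{u_i,v_i\}$. Finally, each of $s_0,\dots,s_\ell$ has a layer consisting of its list.

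Join two vertices of consecutive layers when they conflict on no edge of $G$. Add a source adjacent to the first layer and a sink adjacent to the last. Two consecutive layers have at most $52$ vertices, so the bandwidth is at most $51$. The shortest paths from source to sink are the list colorings of $G$ with $m$ plain, up to the order of the middles in each diamond.

By Lemma~\ref{lem:rigid}, $m$ stays plain in any recoloring sequence from $\gamma_\sigma$. Such a sequence therefore gives a sequence of shortest paths. Conversely, suppose $G$ is in a state. We show that every change in one layer can be simulated by recolorings.
\begin{itemize}
\item A change in a layer of the tail is a single recoloring.
\item The pair of colors on the middles of a diamond can change only if its tips have equal colors. All colorings of these middles are then linked.
\item In the first layer, the old and new colors of $m$ both differ from the two phases. So we can prepare $e_\pm$ as in Lemma~\ref{lem:complete}, recolor $m$, and then adjust $e_\pm$.
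\item The vertices $p_{-i}$ and $p_i$ cannot both change. Each change alone would be a valid recoloring of $G$ without its rungs. By Lemma~\ref{lem:rigid}, only two consecutive vertices of the ring can be recolored in a given state, and $p_{-i},p_i$ are not consecutive.
\end{itemize}
Lemma~\ref{lem:sound} does not depend on the final order of the middles, so the instances are equivalent.
\qed\end{proof}

\section{Final remarks}
For $k=4$, the graph of Proposition~\ref{prop:pathwidth} is planar. One can draw the ring as a circle, with the rungs as nested chords and with $e_\pm$, the tail and the cliques outside it.

It remains to decide whether \problem{$k$-Coloring Reachability} is PSPACE-complete in bandwidth $k-1$ for $k=4,5,6$. In a layout of bandwidth $b$, the tips of a diamond are at most $2b-1$ apart. Two parallel chains of diamonds thus need, on average, six of every $2b-1$ positions, which rules out our construction for $b=3$. For $k=5$ and $k=6$ there is room for the guards, but we have not found a placement that keeps them frozen.

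We do not expect the constants $13$ and $51$ to be optimal. The exact bandwidth thresholds for independent sets and shortest paths remain open.

\end{document}
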